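\documentclass[a4paper,12pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{exa}[lemma]{Example}

\newcommand{\Ho}{\mathfrak{H}}
\newcommand{\Fo}{\mathfrak{F}}
\newcommand{\Go}{\mathfrak{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lm}{\lambda_{\min}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Irreducible Hoffman graphs\\ with bounded smallest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we determine the real numbers $\alpha$ for which finitely many
$\alpha$-irreducible Hoffman graphs generate all fat Hoffman graphs with
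smallest eigenvalue at least $\alpha$. Munemasa, Sano, and Taniguchi proved
this for $\alpha=-1-\tau$, where $\tau$ is the golden ratio. We show that it
holds if and only if $\alpha>-3$, and we give an exact criterion for
$\alpha$-irreducibility in that range. If every slim vertex is required to have
at least $t\geq1$ fat neighbors, the condition is $\alpha>-t-2$. Without any
fatness assumption, it is $\alpha>-2.0198\ldots$. We also determine all limits
of smallest eigenvalues of graphs whose minimum degree tends to infinity.
\end{abstract}

\section{Introduction}

P.~J.~Cameron, J.~M.~Goethals, J.~J.~Seidel, and E.~E.~Shult \cite{CGSS}
proved that all but finitely many connected graphs with smallest eigenvalue at
least $-2$ are generalized line graphs. A.~J.~Hoffman \cite{Hof1} reached the
same conclusion for any fixed bound greater than $-1-\sqrt2$, provided that the
minimum degree is large. R.~Woo and A.~Neumaier \cite{WN} developed his method
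into the theory of Hoffman graphs and $\cH$-line graphs. With a set $\cH$ of
four Hoffman graphs, they handled every bound greater than $-2.4811\ldots$.

A.~Munemasa, Y.~Sano, and T.~Taniguchi \cite{MST1} introduced
$\alpha$-irreducibility. For $\alpha=-1-\tau$, where $\tau=(1+\sqrt5)/2$, they
found $37$ fat $\alpha$-irreducible Hoffman graphs, and showed that these
generate all fat Hoffman graphs with smallest eigenvalue at least $\alpha$.
The special graphs of fat Hoffman graphs with smallest eigenvalue greater than
$-3$ were later classified by the same authors \cite{MST2} and by G.~Greaves et
al.\ \cite{GKMST}. They form infinite families, and the classification does not
say which of the Hoffman graphs are irreducible. For the bound $-3$ itself, see
\cite{JKMT,KLY}. J.~H.~Koolen, Q.~Yang, and J.~Y.~Yang \cite{KYY1} gave a finite
generating set for the $t$-fat Hoffman graphs with smallest eigenvalue greater
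than $-t-\sqrt2$. In \cite{KYY2} they showed that a graph with smallest
eigenvalue at least $-3$ and large minimum degree is the slim subgraph of a fat
Hoffman graph with smallest eigenvalue at least $-3$. We refer to \cite{KCY}
for a survey and to \cite{CKLY} for a recent signed analogue. To our knowledge,
$-1-\tau$ has remained the lowest bound for which fat Hoffman graphs were known
to have a finite generating set.

In this paper, we decide the existence of a finite generating set for every
bound $\alpha$ and every degree $t$ of fatness (Theorem~\ref{thm:main}). For
$t\geq1$, such a set exists if and only if $\alpha>-t-2$. In particular, the
finiteness theorem of \cite{MST1} holds precisely for $\alpha>-3$. For $t=0$,
that is, for arbitrary Hoffman graphs, it exists if and only if
$\alpha>-\lambda^*$. Here
\[
\lambda^*=\rho^{1/2}+\rho^{-1/2}\approx2.0198,\qquad \rho^3=\rho+1,\quad
\rho\in\mathbb{R},
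\]
is the constant in the work of Z.~Jiang and A.~Polyanskii \cite{JP}. For
$\alpha>-t-2$ we characterize the $t$-fat $\alpha$-irreducible Hoffman graphs
and bound their size explicitly (Theorems~\ref{thm:class} and~\ref{thm:bound}),
although we do not tabulate them.

As a consequence, the theorems of Hoffman and of Woo and Neumaier extend to
every bound greater than $-3$, and no further (Corollary~\ref{cor:graphs}). We
also find all limits of smallest eigenvalues of graphs whose minimum degree
tends to infinity (Theorem~\ref{thm:limit}). They fill the half-line up to
$-1-\lambda^*$. Above that point they form a decreasing well-ordered set of type
$\omega^2+\omega$, whose largest accumulation point is $-1-\tau$.

\section{Preliminaries}

\subsection{Hoffman graphs and eigenvalues}

We write $X\succeq Y$ if $X-Y$ is positive semidefinite, and $\one_K$ for the
characteristic vector of a set $K$. The letter $\alpha$ always denotes a
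negative real number.

\begin{defi}
A \emph{Hoffman graph} $\Ho$ is a finite simple graph whose vertices are divided
into a non-empty set $V^s(\Ho)$ of \emph{slim} vertices and an independent set
of non-isolated \emph{fat} vertices. We write $F(x)$ for the set of fat
neighbors of a slim vertex $x$, and $Q(f)$ for the set of neighbors of a fat
vertex $f$. We call $\Ho$ \emph{$t$-fat} if $|F(x)|\geq t$ for all slim $x$, and
\emph{fat} if it is $1$-fat. Ordinary graphs are regarded as Hoffman graphs
without fat vertices.

Subgraphs are always induced and inherit the labels. The \emph{slim subgraph}
is induced by $V^s(\Ho)$. The subgraph \emph{generated} by $W\subseteq V^s(\Ho)$
is induced by $W$ and its fat neighbors.
\end{defi}

\begin{defi}
Let $A$ be the adjacency matrix of the slim subgraph of $\Ho$. Define the matrix
$B(\Ho)$ by
\begin{equation}\label{eq:B}
B(\Ho)_{xy}=A_{xy}-|F(x)\cap F(y)|\qquad(x,y\in V^s(\Ho)).
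\end{equation}
Its smallest eigenvalue is denoted by $\lm(\Ho)$.
\end{defi}

A generated subgraph corresponds to a principal submatrix of $B(\Ho)$.
\emph{Attaching} a new fat vertex to a non-empty set $K$ of slim vertices
subtracts $\one_K\one_K^T$ from $B(\Ho)$. Hence $\lm$ does not decrease on
passing to a subgraph. Also $|F(x)|\leq-\lm(\Ho)$, so only finitely many Hoffman
graphs with $\lm\geq\alpha$ have a given number of slim vertices.

Let $G(\Ho,p)$ be the graph obtained from $\Ho$ by replacing each fat vertex $f$
with a clique of $p$ vertices, all joined to $Q(f)$.

\begin{theorem}[{Hoffman; see \cite[Theorem 2.14]{JKMT}}]\label{thm:HO}
We have $\lm(G(\Ho,p))\geq\lm(\Ho)$, and $\lm(G(\Ho,p))\to\lm(\Ho)$ as
$p\to\infty$.
\end{theorem}

Let $\widetilde K_{2m}$ consist of $K_{2m}$ and one more vertex adjacent to
exactly $m$ of its vertices. Then $\lm(\widetilde K_{2m})\to-\infty$ as
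$m\to\infty$ (see \cite{KCY}). In the next theorem, $\Go$ is the associated
Hoffman graph of \cite{KKY}, and (i) is immediate from its definition.

\begin{theorem}[{\cite[Proposition 4.1]{KKY}}]\label{thm:KKY}
Let $m\geq2$ and $p\geq1$, and let $\mathcal F$ be a finite set of Hoffman
graphs. There is an integer $q$ such that every graph $G$ without an induced
$\widetilde K_{2m}$ is the slim subgraph of a Hoffman graph $\Go$ with the
following properties:
\begin{itemize}
\item[{\rm(i)}] every clique of $G$ with at least $q$ vertices lies in $Q(f)$
for some fat vertex $f$;
\item[{\rm(ii)}] if $\Go$ contains $\Fo\in\mathcal F$, then $G$ contains
$G(\Fo,p)$.
\end{itemize}
\end{theorem}

\subsection{Decompositions of Hoffman graphs}

\begin{defi}
Suppose that $B(\Ho)$ is block diagonal with respect to a partition of
$V^s(\Ho)$. Then $\Ho$ is the \emph{sum} of the subgraphs generated by the
parts, which are called \emph{summands}. We call $\Ho$ \emph{decomposable} if
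there is such a partition with at least two parts. For a set $\cH$ of Hoffman
graphs, an \emph{$\cH$-line graph} is a subgraph of a sum whose summands are
isomorphic to members of $\cH$.
\end{defi}

By \eqref{eq:B}, slim vertices in different summands have exactly one common
fat neighbor if they are adjacent, and none otherwise. The smallest eigenvalue
of a sum is the minimum of those of its summands.

\begin{defi}
A Hoffman graph $\Ho$ with $\lm(\Ho)\geq\alpha$ is \emph{$\alpha$-reducible} if
attaching zero or more fat vertices turns it into a decomposable Hoffman graph
with $\lm\geq\alpha$. Otherwise it is \emph{$\alpha$-irreducible}. Let
$\cH_{t,\alpha}$ be the set of $t$-fat $\alpha$-irreducible Hoffman graphs, up
to isomorphism.
\end{defi}

The definition in \cite{MST1} also allows new slim vertices. It is equivalent
to ours, as one sees by passing to the subgraph generated by $V^s(\Ho)$.

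\begin{lemma}\label{lm:gen}
\begin{itemize}
\item[{\rm(i)}] Every $t$-fat Hoffman graph with $\lm\geq\alpha$ is an
$\cH_{t,\alpha}$-line graph.
\item[{\rm(ii)}] If all members of $\cH$ have $\lm\geq\alpha$, then every
$\alpha$-irreducible $\cH$-line graph is a subgraph of a member of $\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Attach fat vertices for as long as $\lm$ stays at least $\alpha$. The process
stops because $|F(x)|\leq-\alpha$. Write the result as a sum of indecomposable
summands. If one of them were $\alpha$-reducible, we could attach a further fat
vertex to it, changing only its own block of $B$. This is a contradiction.

(ii) Let $\Ho$ be an $\alpha$-irreducible subgraph of a sum of members of $\cH$.
The subgraph generated by $V^s(\Ho)$ has $\lm\geq\alpha$, so it is
indecomposable. Hence it lies in one summand.
\end{proof}

\subsection{The special graphs and root lattices}

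The \emph{special graph} of $\Ho$ is the edge-signed graph on $V^s(\Ho)$ in which
distinct $x,y$ are joined when $B(\Ho)_{xy}\neq0$, with the sign of that entry.
It is connected if and only if $\Ho$ is indecomposable. The ends of a
$(-)$-edge have a common fat neighbor, and the ends of a $(+)$-edge have none.
If all slim vertices have exactly one fat neighbor, then $B(\Ho)+I$ is the
signed adjacency matrix of the special graph.

\begin{lemma}[{cf.\ \cite{CGSS} and \cite[Theorem 3.7]{JKMT}}]\label{lm:root}
Let $P$ be a positive semidefinite integer matrix with diagonal entries in
$\{1,2\}$, whose non-zero off-diagonal entries form a connected graph. Then
$P=N^TN$ for an integer matrix $N$, or $P$ is the Gram matrix of some roots of
$E_8$.
\end{lemma}

\begin{proof}
Consider the lattice generated by vectors with Gram matrix $P$. If all
generators have norm $2$, it is an irreducible root lattice, so it embeds in
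some $\mathbb Z^m$ or in $E_8$. Otherwise its unit vectors span a non-zero
orthogonal summand $\mathbb Z^m$, whose complement has no unit vector. Each
generator lies in one of the two summands, and by connectedness all lie in
$\mathbb Z^m$.
\end{proof}

The next two theorems are needed only for $t=0$ and in
Section~\ref{sec:graphs}.

\begin{theorem}[{\cite[Sections 1--3]{JP}}]\label{thm:JP}
\begin{itemize}
\item[{\rm(i)}] For $\lambda<\lambda^*$, the edge-signed graphs with
$\lm\geq-\lambda$ have finitely many minimal forbidden induced subgraphs.
\item[{\rm(ii)}] For $\lambda<\lambda^*$, only finitely many connected
edge-signed graphs (in particular, graphs) have $-\lambda\leq\lm<-2$.
\item[{\rm(iii)}] Every number at most $-\lambda^*$ is a limit point of the set
of smallest eigenvalues of graphs, and $-\lambda^*$ is a limit point from above.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Section 4]{KYY2}}]\label{thm:ten}
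In a fat Hoffman graph with $\lm<-3$, some set of at most $10$ slim vertices
generates a subgraph with $\lm<-3$.
\end{theorem}

\section{Main Results}

\subsection{The algebraic connectivity of trees}

\begin{defi}
For an oriented tree $T$ with $|T|\geq2$ vertices, let $N_T$ be its
vertex-by-edge incidence matrix and $L(T)=N_TN_T^T$ its Laplacian. Let $a(T)$ be
the smallest eigenvalue of $N_T^TN_T$, which is the second smallest eigenvalue
of $L(T)$.

For a rooted tree $R$ with root $r$, let $\mu(R)$ be the smallest eigenvalue of
$L(R)+e_re_r^T$. The \emph{branches} at a vertex $c$ of $T$ are the components
of $T-c$, rooted at the neighbors of $c$. Let $\mu_c(T)$ be the minimum of
$\mu(R)$ over these branches.
\end{defi}

Let $N_c$ be the square matrix obtained by deleting row $c$ from $N_T$. Then
$N_cN_c^T$ is the direct sum of the matrices $L(R)+e_re_r^T$ of the branches at
$c$. Thus $\mu_c(T)$ is the smallest eigenvalue of $N_c^TN_c$. Testing with the
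all-ones vector gives
\begin{equation}\label{eq:mu}
0<\mu(R)\leq1/|R|.
\end{equation}
So the numbers $\mu(R)$ accumulate only at $0$, and for $\eps>0$ we may define
\[
\gamma(\eps)=\eps-\max\{\mu(R)\mid R\text{ a rooted tree},\ \mu(R)<\eps\}>0.
\]

Every tree has a \emph{centroid}, that is, a vertex whose branches have at most
$|T|/2$ vertices each. The following estimates are in the spirit of \cite{KNS}.
The strict inequality is a variant of a conjecture of Hoffman \cite{Hof0} proved
in \cite{GKMST}.

\begin{lemma}\label{lm:tree}
Let $R$ be a branch at a vertex $c$ of $T$. Then
\[
\mu_c(T)\leq a(T)\leq\mu(R)+\frac1{|T|-|R|}.
\]
The first inequality is strict if only one branch attains $\mu_c(T)$. If $c$ is
a centroid, then $a(T)\leq\mu_c(T)+2/|T|$.
\end{lemma}

\begin{proof}
Let $w^T$ be row $c$ of $N_T$. Then $N_T^TN_T=N_c^TN_c+ww^T$, which gives the
first inequality. Suppose that equality holds and that only $R$ attains
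$\mu_c(T)$. Then $N_c^TN_c$ has an eigenvector $z$ for $\mu(R)$ with $w^Tz=0$. We
have $z=N_c^T\phi$, where $\phi$ is an eigenvector of $N_cN_c^T$ supported on
$R$. By the Perron--Frobenius theorem, $\phi$ vanishes nowhere on $R$. Hence
$w^Tz=-\phi_r\neq0$, a contradiction.

For any branch $R$, extend a unit eigenvector $\phi$ for $\mu(R)$ by zero to
$T$. Then $\phi^TL(T)\phi=\mu(R)$, and the component of $\phi$ orthogonal to the
all-ones vector has squared length at least $1-|R|/|T|$. Therefore
\[
a(T)\leq\mu(R)+\frac{\mu(R)|R|}{|T|-|R|}.
\]
The remaining assertions follow from \eqref{eq:mu}.
\end{proof}

\subsection{The irreducible Hoffman graphs with smallest eigenvalue greater than
$-t-2$}

Fix an integer $t\geq0$. For a $t$-fat Hoffman graph $\Ho$, put
$P=B(\Ho)+(t+2)I$. The next lemma restates the classification of
\cite{MST2,GKMST} in the form that we need.

\begin{lemma}\label{lm:types}
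Let $\Ho$ be an indecomposable $t$-fat Hoffman graph with $n$ slim vertices and
$\lm(\Ho)>-t-2$. Then one of the following holds:
\begin{itemize}
\item[{\rm(A)}] $P=N_T^TN_T$ for an oriented tree $T$ with $n$ edges;
\item[{\rm(B)}] $P=N_c^TN_c$ for an oriented tree with $n$ edges and a leaf $c$,
and $\lm(P)\leq1/n$;
\item[{\rm(C)}] $P=N^TN$, where $N$ is a non-singular $\{0,\pm1\}$-matrix with
two non-zero entries in each column, and $\lm(P)\leq4/n$;
\item[{\rm(D)}] $P$ is the Gram matrix of $n\leq8$ roots of $E_8$.
\end{itemize}
In type {\rm(B)}, exactly one slim vertex has more than $t$ fat neighbors. In
the other types, none has.
\end{lemma}

\begin{proof}
The matrix $P$ is positive definite, with $P_{xx}=t+2-|F(x)|\in\{1,2\}$. By
Lemma~\ref{lm:root}, either (D) holds, or $P=N^TN$ for an integer matrix $N$ with
$v$ rows, none of them zero. The columns with two non-zero entries are the edges
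of a connected multigraph on the rows. Choose a spanning tree, and change the
signs of some rows so that the columns of this tree have sum zero.

Since $N$ has rank $n$, we have $v-1\leq n\leq v$. If $n=v-1$, then (A) holds. If
$n=v$, there is one further column. If it has one non-zero entry, then (B) holds
by \eqref{eq:mu}. If it has two, then $\|N^T\one\|^2\leq4$, and (C) holds because
$NN^T$ and $N^TN$ have the same spectrum.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\eps=\alpha+t+2>0$, and let $\Ho$ be an indecomposable $t$-fat Hoffman graph
with $\lm(\Ho)\geq\alpha$. Then $\Ho$ is $\alpha$-reducible if and only if it is
of type {\rm(A)} and its tree $T$ has a source or sink $c$ of degree at least $2$
with $\mu_c(T)\geq\eps$.
\end{theorem}

\begin{proof}
Suppose that $c$ exists, and let $K$ be the set of edges at $c$. Attaching a fat
vertex to $K$ changes $P$ into $P-\one_K\one_K^T=N_c^TN_c\succeq\eps I$. This
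matrix has one block for each branch at $c$, so $\Ho$ is $\alpha$-reducible.

Conversely, let $\Ho$ be $\alpha$-reducible. A fat vertex attached to a single
slim vertex does not change the special graph. Hence we can attach a fat vertex
to some set $K$ with $|K|\geq2$ and obtain a Hoffman graph $\Ho'$ with
\[
P':=P-\one_K\one_K^T\succeq\eps I.
\]
The special graphs of $\Ho$ and $\Ho'$ differ only inside $K$, and the former is
connected. So every indecomposable summand of $\Ho'$ meets $K$. By
Lemma~\ref{lm:types}, each such summand is of type (B) and contains exactly one
vertex of $K$.

Reversing all edges of some of the corresponding trees, we may assume that their
distinguished leaves are sinks. Identifying these leaves gives an oriented tree
$T'$ with $N_{T'}^TN_{T'}=P'+\one_K\one_K^T=P$. Thus $\Ho$ is of type (A), and $K$
is a maximal clique of its special graph, with $(+)$-edges only.

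Now let $T$ be any oriented tree with $P=N_T^TN_T$. Apart from signs, the special
graph is the line graph of $T$. Therefore $K$ is the set of edges at a source or
sink $c$ of $T$. Finally, $N_c^TN_c=P'$ gives $\mu_c(T)\geq\eps$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $\eps=\alpha+t+2>0$. The number of slim vertices of a $t$-fat
$\alpha$-irreducible Hoffman graph is at most
\[
\max\left\{8,\ \frac4\eps,\ \frac{2t}\eps,\ \frac2{\gamma(\eps)}\right\}.
\]
\end{theorem}

\begin{proof}
Let $n>8$ be this number. In types (B) and (C), we have $n\leq4/\eps$. In type
(A), let $c$ be a centroid of $T$. It has degree at least $2$. If
$\mu_c(T)<\eps$, then Lemma~\ref{lm:tree} gives
\[
\eps\leq a(T)\leq\eps-\gamma(\eps)+\frac2{n+1},
\]
so $n<2/\gamma(\eps)$.

If $\mu_c(T)\geq\eps$, then by Theorem~\ref{thm:class} some edge enters $c$ and
some edge $y$ leaves $c$. We count as in \cite[Section 3]{KYY1}. The entering
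edges are pairwise joined by $(+)$-edges, so their sets of fat neighbors are
disjoint. Each is joined to $y$ by a $(-)$-edge, so each of these sets meets
$F(y)$. As $|F(y)|=t$, at most $t$ edges enter $c$. Similarly, at most $t$ edges
leave $c$. By \eqref{eq:mu}, each branch has at most $1/\eps$ vertices, and hence
$n\leq2t/\eps$.
\end{proof}

\begin{remark}
The $t$-fat Hoffman graphs with a given matrix $P$ are obtained by choosing sets
$F(x)$ of size $t+2-P_{xx}$ such that $P_{xy}+|F(x)\cap F(y)|\in\{0,1\}$ for
$x\neq y$. This number is then $A_{xy}$. So Theorems~\ref{thm:class}
and~\ref{thm:bound} reduce the listing of $\cH_{t,\alpha}$ to a finite
enumeration.
\end{remark}

\begin{exa}
For $t=1$ and $\alpha=-1-\tau$, we have $\eps=(3-\sqrt5)/2$. Here
$\mu(R)\geq\eps$ if and only if $|R|\leq2$. The trees with a source or sink whose
branches have at most two vertices give the special graphs $\mathcal Q_{p,q,r}$
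of \cite{MST1}.
\end{exa}

\subsection{The Hoffman graphs not covered by a finite family}

For $t=1$, the following example is implicit in \cite{JKMT}.

\begin{prop}\label{pr:cycle}
If $t\geq1$ and $\alpha\leq-t-2$, then $\cH_{t,\alpha}$ is infinite.
\end{prop}

\begin{proof}
Take the complement $\overline{C_n}$ of the cycle $C_n$. Attach one fat vertex to
all its vertices, and $t-1$ further fat vertices to each vertex separately. Then
$B=-A(C_n)-tI$, so $\lm=-t-2$. Attaching more fat vertices only decreases the
entries of $B$. Hence the $(-)$-edges persist, and the special graph stays
connected.
\end{proof}

\begin{prop}\label{pr:cocycle}
We have $\lm(\overline{C_n})\geq-3$. If $\cH$ is finite and $n$ is large, then
$\overline{C_n}$ is not an $\cH$-line graph.
\end{prop}

\begin{proof}
The first assertion follows from $A(\overline{C_n})+3I=J+(2I-A(C_n))$. Suppose
that $\overline{C_n}$ lies in a sum whose summands have at most $M<n$ vertices
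each. Pass to the subgraph generated by $\overline{C_n}$. Then $|F(x)|\leq M$ for
all $x$. For $f\neq g$, the set $Q(f)\cap Q(g)$ lies in one summand, so it has at
most $M$ elements.

Non-adjacent vertices of $Q(f)$ lie in the same summand. Since $C_n$ is connected
and $n>M$, some slim vertex $y$ lies outside $Q(f)$. A neighbor of $y$ lies in
the summand of $y$ or in $Q(g)$ for some $g\in F(y)$. So $y$ has at most $M+M^2$
neighbors in $Q(f)$, and $|Q(f)|\leq M^2+M+2$. Counting the neighbors of any slim
vertex in the same way gives $n-3\leq M+M(M^2+M+2)$.
\end{proof}

It remains to treat $t=0$ for $-3<\alpha\leq-\lambda^*$. We build an infinite
graph for which the bound $\alpha$ is so tight that no fat vertex can separate
two of its parts. The construction is a variant of the rowing graphs of
\cite{JP}, and the greedy choice below goes back to J.~B.~Shearer \cite{Sh}.

Fix $\lambda\in[\lambda^*,3)$ and put $\eta=\lambda-2$.

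\begin{defi}
A \emph{labeled tree} is a locally finite rooted tree with a label $m_u>0$ at
each vertex $u$ such that
\begin{equation}\label{eq:label}
m_u=\eta+\sum_c\frac{m_c}{1+m_c},
\end{equation}
where $c$ runs over the children of $u$. Its \emph{weight} is $1-\eta/m_r$, where
$r$ is the root.
\end{defi}

\begin{lemma}\label{lm:three}
There are three labeled trees, at least one of them infinite, whose weights have
sum $\lambda$.
\end{lemma}

\begin{proof}
If $\eta\leq1/2$, let $k=1$, and let $m_0\leq1$ be the positive solution of
$m_0^2=\eta(1+m_0)$. If $\eta>1/2$, let $k=2$ and $m_0=3$. In both cases,
$\{km/(1+m)\mid m\geq m_0\}$ is a half-open interval of length at least $1/2$
whose left end is at most $m_0-\eta$. Since $\eta/(1+\eta)<1/2$, every
$m\geq m_0$ can be written as
\[
m=\eta+j\,\frac{\eta}{1+\eta}+k\,\frac{m'}{1+m'}
\]
with an integer $j\geq0$ and $m'\geq m_0$. Give a vertex labeled $m$ exactly $j$
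leaves labeled $\eta$ and $k$ children labeled $m'$, and iterate. This shows that
every number in $[s_0,1)$ is the weight of an infinite labeled tree, where
$s_0=1-\eta/m_0$.

For $\lambda\leq5/2$, the number $s_0$ is the smaller solution of
$s+1/s=\lambda$. It decreases with $\lambda$, equals $\rho^{-1/2}$ at
$\lambda^*$, and is less than $0.76$ for $\lambda\geq2.08$. For $\lambda>5/2$, we
have $s_0=1-\eta/3<\lambda/3$. The paths with two and three vertices, rooted at
an end, have weights $1/\lambda$ and $\lambda/(\lambda^2-1)$.

If $\lambda\leq2.08$, take these two paths and an infinite tree of weight
\[
\lambda-\frac1\lambda-\frac{\lambda}{\lambda^2-1}.
\]
This number increases with $\lambda$. It equals $\rho^{-1/2}$ at $\lambda^*$
because $\rho^3=\rho+1$, and it is less than $0.98$ at $2.08$. So it lies in
$[s_0,1)$.

If $2.08<\lambda\leq2.4$, take the shorter path and two infinite trees of weight
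$(\lambda-1/\lambda)/2\in(0.79,1)$. If $\lambda>2.4$, take three infinite trees
of weight $\lambda/3\in(0.8,1)$.
\end{proof}

\begin{prop}\label{pr:slim}
Let $\lambda^*\leq\lambda<3$, and let $\cH$ be a finite set of Hoffman graphs
with $\lm\geq-\lambda$. Then some ordinary graph with $\lm\geq-\lambda$ is not an
$\cH$-line graph.
\end{prop}

\begin{proof}
Take the trees of Lemma~\ref{lm:three}. In each of them, join every two siblings
by an edge. Then identify the three roots to a vertex $o$. Let $\Gamma$ be the
resulting infinite graph, $A$ its adjacency matrix, and $\Gamma_d$ the finite
subgraph on the vertices of depth at most $d$.

Let $y$ be a real function on $\Gamma$. For a vertex $u$ of one of the three
trees, with children $c$, put
\[
\Phi_u(y)=\Bigl(y_u+\sum_cy_c\Bigr)^2+\sum_c\frac{\eta(1+m_c)}{m_c}\,y_c^2
-\frac{\eta}{m_u}\,y_u^2.
\]
By \eqref{eq:label} and the Cauchy--Schwarz inequality, $\Phi_u(y)\geq0$. The sum
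of $\eta/m_r$ over the three roots is $3-\lambda=1-\eta$. Hence, if $y$ has finite
support,
\begin{equation}\label{eq:form}
\begin{split}
y^T(A+\lambda I)y&=\sum_u\Bigl(y_u+\sum_cy_c\Bigr)^2+\eta\sum_{u\neq o}y_u^2
-(1-\eta)y_o^2\\
&=\sum_u\Phi_u(y).
\end{split}
\end{equation}
In particular, $\lm(\Gamma_d)\geq-\lambda$.

Define $z$ by $z_o=1$ and $z_c=-m_cz_u/((1+m_c)m_u)$ for each child $c$ of $u$.
Then $\Phi_u(z)=0$ for all $u$. Moreover, $z$ vanishes nowhere, and
\begin{equation}\label{eq:sign}
z_cz_u<0,\qquad\sum_c|z_c|=\Bigl(1-\frac\eta{m_u}\Bigr)|z_u|<|z_u|.
\end{equation}
Let $q_d$ be the value of \eqref{eq:form} at the restriction of $z$ to
$\Gamma_d$, where $d\geq1$. Only the terms $\Phi_u$ with $u$ of depth $d$ can be
non-zero, and each is at most $z_u^2$. By \eqref{eq:form} and \eqref{eq:sign},
\[
\eta\sum_{u\in\Gamma_d-o}z_u^2-1\ \leq\ q_d\ \leq
\sum_{\mathrm{depth}(u)=d}z_u^2\ \leq\ 3.
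\]
Thus $z$ is square summable, and therefore $q_d\to0$.

Let $M$ bound the number of slim vertices of the members of $\cH$. Fix a
descending path $x_1,\dots,x_{M+1}$ with $x_i$ of depth $i$. Suppose that
$\Gamma_d$ is an $\cH$-line graph, where $d\geq M+2$. Some $x_j$ and $x_{j+1}$ lie
in different summands, so they have a common fat neighbor. Let $Q$ be its set of
neighbors in $\Gamma_d$. Then $A(\Gamma_d)+\lambda I\succeq\one_Q\one_Q^T$, and
hence
\begin{equation}\label{eq:Q}
\Bigl(\sum_{u\in Q}z_u\Bigr)^2\leq q_d.
\end{equation}

We claim that some $v\in\{x_j,x_{j+1}\}$ is adjacent to all other vertices of
$Q$. Non-adjacent vertices of $Q$ lie in the same summand, so each vertex of $Q$
is adjacent to $x_j$ or $x_{j+1}$. If the claim fails, then $Q$ contains the
parent or a sibling $w$ of $x_j$, and also a child $w'$ of $x_{j+1}$. Consecutive
terms of $x_{j+1},w,w',x_j$ are non-adjacent, so all four lie in one summand. This
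contradiction proves the claim.

Thus $Q$ consists of $v$ and some of its parent, siblings, and children. If $Q$
does not contain the parent, then $\sum_{u\in Q}z_u$ is non-zero with the sign of
$z_v$, by \eqref{eq:sign}. If it does, then the sum is non-zero with the opposite
sign, again by \eqref{eq:sign}. Since $Q\subseteq\Gamma_{M+2}$, the left side of
\eqref{eq:Q} has a positive lower bound independent of $d$. So $\Gamma_d$ is not
an $\cH$-line graph when $d$ is large.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}\label{thm:main}
Let $t\geq0$ be an integer. Put $\alpha_0=-\lambda^*$, and $\alpha_t=-t-2$ for
$t\geq1$. The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] there is a finite set $\cH$ of Hoffman graphs with smallest
eigenvalue at least $\alpha$ such that every $t$-fat Hoffman graph with smallest
eigenvalue at least $\alpha$ is an $\cH$-line graph;
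\item[{\rm(ii)}] there are only finitely many $t$-fat $\alpha$-irreducible
Hoffman graphs;
\item[{\rm(iii)}] $\alpha>\alpha_t$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Lemma~\ref{lm:gen}. They fail for
$\alpha\leq\alpha_t$ by Propositions~\ref{pr:cycle}, \ref{pr:cocycle},
and~\ref{pr:slim}. They hold for $\alpha>-t-2$ by Theorem~\ref{thm:bound}. It
remains to prove (ii) for $t=0$ and $-\lambda^*<\alpha\leq-2$. Let $\Ho$ be
$\alpha$-irreducible with $n\geq2$ slim vertices. In particular, $\Ho$ is
connected.

Suppose that $\lm(\Ho)<-2$. If $\Ho$ had a fat vertex, the graphs $G(\Ho,p)$ for
large $p$ would be infinitely many connected graphs with $\lm\in[\alpha,-2)$, by
Theorem~\ref{thm:HO}. This contradicts Theorem~\ref{thm:JP}(ii). So $\Ho$ is one
of the finitely many graphs in that theorem.

Suppose that $\lm(\Ho)\geq-2$. Then $P=B(\Ho)+2I$ is positive semidefinite, and
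by connectedness its diagonal entries are non-zero. Apply Lemma~\ref{lm:root}. In
the case of $E_8$, the roots are distinct because $P_{xy}\leq1$ for $x\neq y$, so
$n\leq240$.

Otherwise $P=N^TN$ for an integer matrix $N$ without zero rows. If all non-zero
entries of a row are equal, delete that row and attach a fat vertex to its
support. The new Hoffman graph is still $\alpha$-irreducible. So we may assume
that every row contains both $1$ and $-1$.

A column of norm $2$ belongs to a slim vertex without fat neighbors, so it has
non-negative inner product with every column. Suppose that
$u=\sigma e_i+\sigma'e_j$ is such a column. A column with entry $-\sigma$ in row
$i$ must then be $v=-\sigma e_i+\sigma'e_j$. A column $w$ with entry $-\sigma'$ in
row $j$ satisfies $w^T(u+v)=-2$, which is impossible.

Hence all columns have norm $1$, and by connectedness $N$ has a single row. Every
slim vertex has exactly one fat neighbor. Two slim vertices share it if their
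entries are opposite, and do not share it if their entries are equal. This forces
$n=2$.
\end{proof}

\subsection{The graphs with large minimum degree}\label{sec:graphs}

Let $E$ be the set of smallest eigenvalues of fat Hoffman graphs. From now on,
$t=1$ and $P=B(\Ho)+3I$.

\begin{lemma}\label{lm:below}
For $\alpha>-1-\lambda^*$, only finitely many indecomposable fat Hoffman graphs
have $\alpha\leq\lm<-3$.
\end{lemma}

\begin{proof}
For such a Hoffman graph, $P$ is not positive semidefinite, but
$P+\eta I\succeq0$, where $\eta=-3-\alpha<0.02$. Its $2\times2$ minors and
connectedness show that $P_{xx}\in\{1,2\}$. An entry $P_{xy}\leq-2$ would force
$P_{xx}=P_{yy}=1$, which the same minors exclude.

Suppose that some $P_{xx}$ equals $1$. For each such $x$, introduce variables
$y_1,\dots,y_k$, and add to the quadratic form of $P$ the expression
\[
(y_x+y_1)^2+(y_1+y_2)^2+\dots+(y_{k-1}+y_k)^2+y_k^2.
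\]
The new form has matrix $2I+A_k$, where $A_k$ is the signed adjacency matrix of a
connected edge-signed graph. Clearly $\lm(A_k)\geq-2-\eta$. For fixed $y_x$, the
added expression has minimum $y_x^2/(k+1)$, so $\lm(A_k)<-2$ for all large $k$.
This contradicts Theorem~\ref{thm:JP}(ii). Hence $P-2I$ is itself the signed
adjacency matrix of one of the finitely many edge-signed graphs in that theorem.
\end{proof}

\begin{lemma}\label{lm:local}
For $\alpha>-1-\lambda^*$, there is an integer $s(\alpha)$ with the following
property. In every fat Hoffman graph with $\lm<\alpha$, some set of at most
$s(\alpha)$ slim vertices generates a subgraph with $\lm<\alpha$.
\end{lemma}

\begin{proof}
Let $\Fo$ be generated by a minimal set of slim vertices subject to
$\lm(\Fo)<\alpha$. Then $\Fo$ is indecomposable. We bound its number $n$ of slim
vertices, assuming $n\geq2$.

Let $\alpha>-3$. If every slim vertex has exactly one fat neighbor, then
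Theorem~\ref{thm:JP}(i) bounds $n$. Otherwise some $v$ has at least two. Delete a
vertex other than $v$ which is not a cut vertex of the special graph. The
remaining slim vertices generate a subgraph of type (B) with $\lm\geq\alpha$, so
$n-1\leq1/(\alpha+3)$.

Let $\alpha\leq-3$. Take a minimal set $W$ generating a subgraph with $\lm<-3$.
It is connected in the special graph, and $|W|\leq10$ by Theorem~\ref{thm:ten}.
If $n>10$, delete a vertex farthest from $W$ in the special graph. The remaining
slim vertices generate an indecomposable subgraph with $\alpha\leq\lm<-3$. Now
Lemma~\ref{lm:below} bounds $n$.
\end{proof}

\begin{prop}\label{pr:E}
The accumulation points of $E$ greater than $-1-\lambda^*$ are $-3$ and the
numbers $\mu(R)-3$, where $R$ is a rooted tree with $|R|\geq2$. Each of them
belongs to $E$, and none is approached from below.
\end{prop}

\begin{proof}
Every element of $E$ is attained by an indecomposable fat Hoffman graph. By
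Lemma~\ref{lm:below}, there is no accumulation point in $(-1-\lambda^*,-3)$, and
$-3$ is not approached from below.

Let $\theta>-3$ be a limit of distinct values $\lm(\Ho_k)$, with $\Ho_k$ fat and
indecomposable. The number of slim vertices tends to infinity. By
Lemma~\ref{lm:types}, for large $k$ the Hoffman graph $\Ho_k$ is of type (A), with
a tree $T_k$ and a centroid $c_k$. By Lemma~\ref{lm:tree},
$\mu_{c_k}(T_k)\to\theta+3$. The values of $\mu$ accumulate only at $0$, so
eventually $\mu_{c_k}(T_k)=\theta+3\leq a(T_k)$. Thus $\theta=\mu(R)-3$ for some
$R$, and $\theta$ is approached from above. If $|R|=1$, then $\mu(R)=1$, and by
\eqref{eq:mu} the $T_k$ are stars. But all large stars have $a(T_k)=1$, so
$|R|\geq2$.

Conversely, orient a tree so that every vertex is a source or a sink. Then
$N_T^TN_T$ and $N_c^TN_c$ have off-diagonal entries in $\{0,1\}$. Each is the
matrix $P$ of a fat Hoffman graph in which no two slim vertices share a fat
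neighbor. Hence all numbers $a(T)-3$ and $\mu(R)-3$ lie in $E$. For $|R|\geq2$, let
$T_{R,k}$ be the tree with a vertex whose branches are $R$ and $k$ single
vertices. By Lemma~\ref{lm:tree},
\[
\mu(R)<a(T_{R,k})\leq\mu(R)+\frac1{k+1},
\]
so $\mu(R)-3$ is an accumulation point. Finally, $-3$ is a limit of these points,
and it is attained by one slim vertex with three fat neighbors.
\end{proof}

\begin{remark}
The two largest accumulation points are $-1-\tau$ and $-1-\sqrt3$. They come from
the paths with two and three vertices, the latter rooted at its middle vertex.

Let $|R|\geq2$, $k>1/\mu(R)$, and $\mu(R)<\alpha+3\leq a(T_{R,k})$. Every vertex
$c$ of $T_{R,k}$ has $\mu_c(T_{R,k})\leq\mu(R)$, by \eqref{eq:mu}. So the Hoffman
graph constructed above is $\alpha$-irreducible by Theorem~\ref{thm:class}. Hence
$|\cH_{1,\alpha}|\to\infty$ as $\alpha$ decreases to $\mu(R)-3$, for instance to
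$-1-\tau$. This explains the term $\gamma(\eps)$ in Theorem~\ref{thm:bound}: no
bound there can be continuous in $\alpha$.
\end{remark}

Attaching a separate fat vertex to each vertex of a graph $\Gamma$ shows that
$\lm(\Gamma)-1\in E$. So by Theorem~\ref{thm:JP}(iii), elements of $E$ approach
$-1-\lambda^*$ from above. Together with Proposition~\ref{pr:E}, this shows that
for $\alpha>-1-\lambda^*$ the number
\[
\beta(\alpha)=\max\{\theta\in E\mid\theta<\alpha\}
\]
exists and is greater than $-1-\lambda^*$.

\begin{theorem}\label{thm:degree}
Let $-1-\lambda^*<\alpha\leq-1$. There is a constant $\kappa$ such that every
graph $G$ with minimum degree $\delta\geq\kappa$ and
\[
\lm(G)\geq\beta(\alpha)+\kappa/\delta
\]
is the slim subgraph of a fat Hoffman graph with smallest eigenvalue at least
$\alpha$. In particular, $\lm(G)\geq\alpha$, and $G$ is an $\cH_{1,\alpha}$-line
graph.
\end{theorem}

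\begin{proof}
Write $\beta=\beta(\alpha)$, and note that $\beta>-4$. We first construct a fat
Hoffman graph $\Ho$, following \cite{KYY2}. Let $\mathcal F$ be the finite set
consisting of the following Hoffman graphs:
\begin{itemize}
\item the one with one slim vertex and four fat vertices;
\item those with $\lm<\beta$ and at most $s(\beta)$ slim vertices, each having at
most three fat neighbors.
\end{itemize}
Choose $m\geq2$ with $\lm(\widetilde K_{2m})<-4$. By Theorem~\ref{thm:HO}, choose
$p$ with $\lm(G(\Fo,p))<\beta$ for all $\Fo\in\mathcal F$. Theorem~\ref{thm:KKY}
gives an integer $q$ and a Hoffman graph $\Go$ with slim subgraph $G$ which
contains no member of $\mathcal F$. In particular, $|F(x)|\leq3$ for all $x$.

The neighbors of $x$ which share no fat neighbor with $x$ contain no clique of
size $q$. They contain no independent set of size $16$, since
$\lm(K_{1,16})=-4$. By Ramsey's theorem, their number is bounded in terms of $q$.
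So if $\kappa$ is large, every $x$ has a fat neighbor $f$ with
$|Q(f)|\geq\delta/4$. Delete from $\Go$ all fat vertices with fewer than
$\delta/4$ neighbors. The result $\Ho$ is fat, and $\lm(\Ho)\geq\beta>-4$ by
Lemma~\ref{lm:local}.

Let $f\neq g$ be fat vertices of $\Ho$. We need three bounds.
\begin{itemize}
\item[(a)] A vertex of $Q(f)$ is non-adjacent to at most $9$ others in $Q(f)$.
Indeed, the subgraph on $Q(f)\cup\{f\}$ has $B=-I-\overline A$, where
$\overline A$ is the adjacency matrix of the complement of $G[Q(f)]$. So
$\overline A$ has spectral radius at most $3$.
\item[(b)] A slim vertex $x\notin Q(f)$ has $k\leq16$ neighbors in $Q(f)$. Indeed,
take the subgraph on $x$, these neighbors, and $f$. Evaluate the form $B+4I$ at
the vector with entry $2$ at $x$ and $-1$ elsewhere. The value is at most $16-k$.
\item[(c)] We have $|Q(f)\cap Q(g)|\leq3$. Indeed, if this set has $k\geq1$
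elements, the subgraph on it and $f,g$ has $\lm\leq-1-k$.
\end{itemize}

Let $\theta=-\lm(G)\leq4$, and take vectors $v_x$ with Gram matrix
$A(G)+\theta I$. Let $u_f$ be the mean of the $v_x$ over $x\in Q(f)$. In what
follows, the implied constants are absolute, and $[\,\cdot\,]$ is $1$ or $0$
according as the enclosed statement holds or not. By (a) and (b),
\[
\langle v_x,u_f\rangle=[x\in Q(f)]+O(1/\delta).
\]
Averaging over $x\in Q(g)$ and using (c) gives
$\langle u_g,u_f\rangle=[f=g]+O(1/\delta)$. Therefore the vectors
$w_x=v_x-\sum_{f\in F(x)}u_f$ satisfy
\[
\langle w_x,w_y\rangle=(B(\Ho)+\theta I)_{xy}+O(1/\delta).
\]
Gram matrices are positive semidefinite. So every subgraph $\Fo$ of $\Ho$
generated by at most $s(\alpha)$ slim vertices has
\[
\lm(\Fo)\geq\lm(G)-O(s(\alpha)/\delta).
\]
For large $\kappa$ this exceeds $\beta$. Since $\lm(\Fo)\in E$, it follows that
$\lm(\Fo)\geq\alpha$. Now Lemma~\ref{lm:local} gives $\lm(\Ho)\geq\alpha$, and the
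last assertion follows from Lemma~\ref{lm:gen}.
\end{proof}

\begin{remark}
We have not computed $\kappa$, but the order $1/\delta$ cannot be improved in
general. In Hoffman's case $\alpha=-2$, we have $\beta(\alpha)=-1-\sqrt2$ by
\cite{Hof1}. Join each vertex of the path with three vertices to its own copy of
$K_p$. The resulting graph has minimum degree $p$, and its smallest eigenvalue
$\theta$ satisfies $\theta+p/(p-1-\theta)=-\sqrt2$. Hence
$\theta=-1-\sqrt2+(\sqrt2+o(1))/p$.
\end{remark}

\begin{cor}\label{cor:graphs}
Let $\alpha\leq-1$. The following holds if and only if $\alpha>-3$: there are an
integer $\delta_0$ and a finite set $\cH$ of Hoffman graphs such that a graph with
minimum degree at least $\delta_0$ has smallest eigenvalue at least $\alpha$
exactly when it is an $\cH$-line graph.
\end{cor}

\begin{proof}
For $\alpha>-3$, take $\cH=\cH_{1,\alpha}$ and apply Theorems~\ref{thm:main}
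and~\ref{thm:degree}. For $\alpha\leq-3$, apply Proposition~\ref{pr:cocycle}.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $\Lambda$ be the set of real numbers of the form $\lim_{k\to\infty}\lm(G_k)$,
where the minimum degree of the graph $G_k$ tends to infinity. Then
\[
\Lambda=(-\infty,-1-\lambda^*]\cup E.
\]
The elements of $\Lambda$ greater than $-1-\lambda^*$, in decreasing order, form a
well-ordered set of type $\omega^2+\omega$, with the accumulation points given in
Proposition~\ref{pr:E}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:HO}, we have $E\subseteq\Lambda$. The set $\Lambda$ is closed
by a diagonal argument, and it contains $\lm(\Gamma)-1$ for every graph $\Gamma$.
So it contains $(-\infty,-1-\lambda^*]$ by Theorem~\ref{thm:JP}(iii).

Suppose that $\theta=\lim\lm(G_k)$ is greater than $-1-\lambda^*$ and does not lie
in $E$. Then $\theta<-1$, because graphs with an edge have $\lm\leq-1$ and
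$-1\in E$. By Proposition~\ref{pr:E}, there is $\alpha\in(\theta,-1]$ with
$[\theta,\alpha)\cap E=\emptyset$. Then $\beta(\alpha)<\theta$, so
Theorem~\ref{thm:degree} gives $\lm(G_k)\geq\alpha$ for large $k$. This is a
contradiction.

By Proposition~\ref{pr:E} and \eqref{eq:mu}, the accumulation points greater than
$-3$ form a sequence decreasing to $-3$, and each is approached only from above.
Hence $E\cap(-3,\infty)$ has type $\omega^2$. The set $E\cap(-1-\lambda^*,-3]$ is
infinite and accumulates only at $-1-\lambda^*$, so it has type $\omega$.
\end{proof}

\end{document}
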